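\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb B_n}
\newcommand{\Sn}{\mathbb S_n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\title[A short proof of a zero-product theorem]{A short proof of the zero-product theorem for Toeplitz operators with harmonic symbols on the Bergman space of the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using polynomials that concentrate at one boundary point, we give a short proof of a theorem of Wang and Zhao: on the Bergman space of the unit ball in $\mathbb C^n$, finitely many Toeplitz operators whose symbols are nonzero, harmonic and continuous up to the boundary have a nonzero product. The argument needs neither singular values nor commutator estimates. It also shows that the product has infinite rank, and that for bounded symbols continuity on a common open piece of the sphere is enough.
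\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $\B$ and $\Sn$ are the open unit ball and the unit sphere of $\mathbb C^n$, $n\geqslant1$. They carry the volume measure $dV$ and the surface measure $d\sigma$, each of total mass one. We write $\ip zw=\sum_j z_j\overline w_j$ and $\rho(z)=1-|z|^2$, and $\|\cdot\|_p$ is the norm of $L^p(\B)=L^p(\B,dV)$. The holomorphic functions in $L^2(\B)$ form the Bergman space $L_a^2(\B)$, and the orthogonal projection onto it is
\[
(Pf)(z)=\int_{\B}\frac{f(w)}{(1-\ip zw)^{n+1}}\,dV(w).
\]
Each $u\in L^\infty(\B)$ defines a \emph{Toeplitz operator} $T_uf=P(uf)$ on $L^2_a(\B)$. Background on these objects can be found in \cite{Rudin,Zhu}.

Our subject is the \emph{zero-product problem}.

\begin{question}\label{q:zero}
Can $T_{u_1}T_{u_2}\cdots T_{u_m}$ be zero when $u_1,u_2,\dots,u_m$ are all nonzero elements of $L^\infty(\B)$?
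\end{question}

On the Hardy space of the disk this cannot happen. Brown and Halmos \cite{BH} proved so for two factors, and in 2009 Aleman and Vukoti\'c \cite{AV} did so for any number of factors.

On the Bergman space of the disk, Ahern and \v Cu\v ckovi\'c \cite{AC} excluded zero products of two factors with nonzero bounded harmonic symbols in 2001. On the ball, Choe and Koo \cite{CK} treated two bounded harmonic symbols that extend continuously to an open piece of the sphere, as well as $n+3$ harmonic symbols that are Lipschitz up to the boundary. For other classes of symbols and other spaces, see \cite{Le,CHS,LQH,QLH}. In 2026, Wang and Zhao \cite[Theorem 1.3]{WZ} obtained the following result, in which the number of factors is arbitrary.

\begin{theorem}[Wang--Zhao]\label{thm:main}
Let $u_1,u_2,\dots,u_m\in C(\overline{\mathbb B}_n)$ be complex-valued and harmonic on $\B$. If
\[
T_{u_1}T_{u_2}\cdots T_{u_m}=0
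\]
on $L_a^2(\B)$, then at least one $u_j$ vanishes identically.
\end{theorem}

The purpose of this paper is to give a simpler proof. The proof in \cite{WZ} uses Coburn's theorem, Hankel operators and commutator estimates to write a localized product as $T_\psi(T_\rho)^r$ plus an error. It then separates the two terms by sharp upper and lower bounds for singular values. Here we cancel the factors one at a time along a single sequence of test functions, and only need to distinguish exponential decay from polynomial decay. Apart from elementary properties of harmonic functions, the one theorem we quote is the classical $L^p$-boundedness of $P$.

The proof consists of four short lemmas.

\begin{enumerate}
\item[(i)] One can impose $O(N^n)$ linear conditions on a polynomial $f_N$ and still have it exponentially small away from a given point $\zeta\in\Sn$, with $\|f_N\|_2$ only polynomially small (Lemma \ref{lem:test}).

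\item[(ii)] Suppose that $\operatorname{Re}(cu)\geqslant\rho^k$ near $\zeta$. If $g_N$ is concentrated at $\zeta$ in this way and $\|T_ug_N\|_2$ is exponentially small, then so is $\|g_N\|_2$ (Lemma \ref{lem:cancel}).

\item[(iii)] A Toeplitz operator preserves concentration at $\zeta$, provided that $O(N^n)$ Taylor coefficients of the image vanish (Lemma \ref{lem:local}). By (i), this can be arranged for all the factors at once.

\item[(iv)] A nonzero harmonic symbol satisfies the hypothesis of (ii) on a dense open subset of the sphere (Lemma \ref{lem:harmonic}).
\end{enumerate}

Several ingredients come from earlier work. Testing a Toeplitz product on functions that peak at a boundary point is the method of Choe and Koo \cite{CK}. Two ideas are taken from \cite[Section 4]{WZ}: passing to a boundary set where every symbol has a definite order of vanishing, and approximating the Bergman kernel off the diagonal by finite-rank kernels at a geometric rate. In particular, Lemma \ref{lem:harmonic} is a softer form of \cite[Lemma 4.2]{WZ}. Gaining decay from vanishing moments is standard in the theory of singular integrals. A dimension count that annihilates Taylor coefficients of an intermediate vector also appears, for a different class of symbols, in \cite[Section 4]{QLH}. No result of these papers is assumed below.

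\section{Preliminaries}

\subsection{Two facts about the Bergman space}\mbox{}

The projection $P$ is bounded on $L^p(\B)$ for $1<p<\infty$; see \cite{FR}, \cite[Theorem 7.1.4]{Rudin} or \cite[Theorem 2.11]{Zhu}. We use this with $p=4$.

For $\zeta\in\Sn$, the functions $z\mapsto\ip z\zeta^\ell$, $\ell\geqslant0$, become the monomials $z_1^\ell$ after a unitary change of variables. Hence they are pairwise orthogonal, and
\begin{equation}\label{eq:monomial}
\int_{\B}|\ip z\zeta|^{2\ell}\,dV(z)=\frac{n!\,\ell!}{(n+\ell)!}\geqslant(\ell+1)^{-n}.
\end{equation}

\subsection{Concentrated sequences and admissible symbols}\mbox{}

A numerical sequence indexed by $N=1,2,\dots$ is called \emph{negligible} if it is $O(q^N)$ for some $0<q<1$. This property survives finite sums, square roots and multiplication by a fixed power of $N$.

Let $\zeta\in\Sn$. A sequence of functions $(g_N)$ in $L_a^2(\B)$ is \emph{concentrated at $\zeta$} if it is bounded in $L^4(\B)$ and $\|g_N\|_{L^2(\B\setminus U)}$ is negligible for every open neighborhood $U\subset\mathbb C^n$ of $\zeta$. Such a sequence is also bounded in $L^1(\B)$ and $L^2(\B)$.

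A symbol $u\in L^\infty(\B)$ is \emph{admissible at $\zeta$} if there are $c\in\mathbb C$, an integer $k\geqslant0$ and an open neighborhood $U$ of $\zeta$ such that
\begin{equation}\label{eq:admissible}
\operatorname{Re}(cu)\geqslant\rho^k\qquad\text{on }U\cap\B.
\end{equation}

All exponential decay will come from the peak function $h(t)=(1+t)/2$. By the parallelogram law,
\begin{equation}\label{eq:peak}
|h(t)|^2\leqslant1-\tfrac14|1-t|^2,\qquad |t|\leqslant1.
\end{equation}
Moreover, for every open neighborhood $U$ of $\zeta$ there is $0<\delta<1$ such that
\begin{equation}\label{eq:separation}
|1-\ip zw|\geqslant\delta\qquad\text{whenever }z\in\B\setminus U\text{ and }|w-\zeta|<\delta.
\end{equation}
Indeed, $1-\ip z\zeta$ has no zero on the compact set $\overline{\mathbb B}_n\setminus U$, and it suffices to choose $\delta$ with $|1-\ip z\zeta|\geqslant2\delta$ there.

\section{Norm estimates for concentrated sequences}

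In this section we fix $\zeta\in\Sn$. We first construct the test functions, and then show that a factor with an admissible symbol can be cancelled.

\begin{lemma}\label{lem:test}
For each $N$, let $M_N$ be a subspace of $L_a^2(\B)$ of codimension $d_N$, where $d_N=O(N^n)$. Then there are polynomials $f_N\in M_N$ such that $(f_N)$ is concentrated at $\zeta$ and $\|f_N\|_2$ is not negligible.
\end{lemma}

\begin{proof}
Write $t=\ip z\zeta$. A system of $d_N$ homogeneous linear equations in $d_N+1$ unknowns has a nonzero solution, so $M_N$ contains a function
\[
f_N(z)=h(t)^N\sum_{i=0}^{d_N}a_it^{i(N+1)}\qquad\text{with}\qquad\sum_{i=0}^{d_N}|a_i|=1.
\]
We have $|f_N|\leqslant|h(t)|^N\leqslant1$ on $\B$. By \eqref{eq:peak} and by \eqref{eq:separation} with $w=\zeta$, the sequence $(f_N)$ is concentrated at $\zeta$.

Expand $f_N=\sum_{\ell<D_N}b_\ell t^\ell$, where $D_N=(d_N+1)(N+1)$. The coefficients of $h(t)^N$ are positive with sum one, and no power of $t$ occurs in two of the polynomials $h(t)^Nt^{i(N+1)}$. Thus $\sum_\ell|b_\ell|=1$. Now \eqref{eq:monomial} and the Cauchy--Schwarz inequality give
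\[
\|f_N\|_2^2\geqslant D_N^{-n}\sum_{\ell<D_N}|b_\ell|^2\geqslant D_N^{-n-1}.
\]
Since $D_N=O(N^{n+1})$, this is not negligible.
\end{proof}

\begin{lemma}\label{lem:cancel}
Let $u$ be admissible at $\zeta$ and let $(g_N)$ be concentrated at $\zeta$. If $\|T_ug_N\|_2$ is negligible, then so is $\|g_N\|_2$.
\end{lemma}

\begin{proof}
Take $c$, $k$ and $U$ from \eqref{eq:admissible}, and put $C=1+\|cu\|_\infty$. Then $\rho^k\leqslant\operatorname{Re}(cu)+C\mathbf 1_{\B\setminus U}$ almost everywhere on $\B$. Since $\int_{\B}u|g_N|^2\,dV=\ip{T_ug_N}{g_N}$, it follows that
\[
\int_{\B}\rho^k|g_N|^2\,dV\leqslant|c|\,\|T_ug_N\|_2\|g_N\|_2+C\int_{\B\setminus U}|g_N|^2\,dV=O(q^N)
\]
for some $0<q<1$. For $0<\tau<1$, the shell $\{z\in\B:\rho(z)<\tau\}$ has volume $1-(1-\tau)^n\leqslant n\tau$. Using the Cauchy--Schwarz inequality on the shell and $\rho\geqslant\tau$ off it, we get
\[
\|g_N\|_2^2\leqslant(n\tau)^{\frac12}\|g_N\|_4^2+\tau^{-k}\int_{\B}\rho^k|g_N|^2\,dV.
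\]
With $\tau=q^{N/(k+1)}$, both terms on the right are negligible.
\end{proof}

\section{Localization and boundary behavior}

This section supplies the two hypotheses of Lemma \ref{lem:cancel}. We begin with concentration. The point is that vanishing moments allow us to subtract a polynomial from the Bergman kernel.

\begin{lemma}\label{lem:local}
Let $u\in L^\infty(\B)$ and let $(g_N)$ be concentrated at $\zeta\in\Sn$. Suppose that, for each $N$, the function $T_ug_N$ is orthogonal to all holomorphic polynomials of degree less than $(n+1)N$. Then $(T_ug_N)$ is concentrated at $\zeta$.
\end{lemma}

\begin{proof}
The sequence $(T_ug_N)$ is bounded in $L^4(\B)$ because $P$ is bounded on that space. Consider the polynomial
\[
p_N(t)=\bigg(\frac{1-h(t)^N}{1-t}\bigg)^{n+1}=\bigg(\frac12\sum_{i=0}^{N-1}h(t)^i\bigg)^{n+1}
\]
and the operator
\[
(Q_Nf)(z)=\int_{\B}p_N(\ip zw)f(w)\,dV(w),\qquad f\in L^2(\B).
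\]
Since $|p_N|\leqslant N^{n+1}$ on the closed unit disk, $\|Q_N\|\leqslant N^{n+1}$. For fixed $z$, the function $w\mapsto\overline{p_N(\ip zw)}$ is a holomorphic polynomial of degree less than $(n+1)N$. It is orthogonal to $P(ug_N)$, and hence to $ug_N$. Therefore $Q_N(ug_N)=0$.

Let $U$ be an open neighborhood of $\zeta$. Choose $\delta$ as in \eqref{eq:separation}, and let $\chi$ be the characteristic function of $\{w:|w-\zeta|<\delta\}$. Then
\[
T_ug_N=(P-Q_N)(\chi ug_N)+(P-Q_N)\big((1-\chi)ug_N\big).
\]
The second term has $L^2$-norm at most $(1+N^{n+1})\|u\|_\infty\|(1-\chi)g_N\|_2$, which is negligible. For the first term, let $z\in\B\setminus U$ and $w\in\B$ with $\chi(w)=1$, and put $t=\ip zw$. By \eqref{eq:peak} and \eqref{eq:separation}, the kernel of $P-Q_N$ at $(z,w)$ has modulus
\[
\frac{\big|1-(1-h(t)^N)^{n+1}\big|}{|1-t|^{n+1}}
\leqslant\frac{2^{n+1}|h(t)|^N}{\delta^{n+1}}
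\leqslant\Big(\frac2\delta\Big)^{n+1}\Big(1-\frac{\delta^2}4\Big)^{\frac N2}.
\]
As $\|ug_N\|_1$ is bounded, the supremum of $|(P-Q_N)(\chi ug_N)|$ over $\B\setminus U$ is negligible. Thus $\|T_ug_N\|_{L^2(\B\setminus U)}$ is negligible.
\end{proof}

The next lemma is the only place where harmonicity enters.

\begin{lemma}\label{lem:harmonic}
Let $u\in C(\overline{\mathbb B}_n)$ be harmonic on $\B$ and not identically zero. Then the points at which $u$ is admissible form a dense open subset of $\Sn$.
\end{lemma}

\begin{proof}
Openness is clear from \eqref{eq:admissible}. Let $W\subset\Sn$ be open and nonempty. It suffices to find $\zeta\in W$ and an integer $k\geqslant0$ such that $u(z)/\rho(z)^k$ has a finite limit $\lambda\neq0$ as $z\to\zeta$ in $\B$, for then \eqref{eq:admissible} holds with $c=2/\lambda$.

If $u(\zeta)\neq0$ for some $\zeta\in W$, take $k=0$. Otherwise $u=0$ on $W$, and the Poisson formula reads
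\[
u(z)=\int_{\Sn\setminus W}\frac{1-|z|^2}{|z-\xi|^{2n}}\,u(\xi)\,d\sigma(\xi),\qquad z\in\B.
\]
The kernel is rational in the real coordinates of $z$. Near any point outside the compact set $\Sn\setminus W$, its denominator stays away from zero uniformly in $\xi$. So the integral extends $u$ to a real-analytic function on $\mathbb C^n\setminus(\Sn\setminus W)$. Define continuous functions on $W$ by
\[
a_k(\eta)=\frac1{k!}\,\frac{d^k}{dr^k}u(r\eta)\Big|_{r=1},\qquad k\geqslant0.
\]
If they all vanished on $W$, the analytic function $r\mapsto u(r\eta)$ would vanish on $(0,\infty)$ for every $\eta\in W$. Then $u$ would vanish on a nonempty open subset of $\B$, and hence on $\B$. So there is a least $k$ with $a_k\not\equiv0$, and we pick $\zeta\in W$ with $a_k(\zeta)\neq0$. By Taylor's formula,
\[
u(r\eta)=a_k(\eta)(r-1)^k+O\big(|r-1|^{k+1}\big)
\]
uniformly for $(r,\eta)$ near $(1,\zeta)$. Since $\rho(r\eta)=-(r-1)(r+1)$, the quotient $u/\rho^k$ tends to $(-2)^{-k}a_k(\zeta)\neq0$ at $\zeta$.
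\end{proof}

\section{Proof of the main theorem}

We now go through the product twice: from right to left to propagate concentration, and from left to right to cancel the factors.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that the product is zero and that no $u_j$ vanishes identically. Put
\[
A_{m+1}=I,\qquad A_j=T_{u_j}A_{j+1}\quad(1\leqslant j\leqslant m),
\]
so that $A_1=0$.

\textbf{Step 1. Choosing the point and the test functions.}

Finitely many dense open subsets of $\Sn$ have a common point. By Lemma \ref{lem:harmonic}, there is therefore $\zeta\in\Sn$ at which every $u_j$ is admissible. Let $M_N$ consist of the $f\in L_a^2(\B)$ satisfying
\[
\ip{A_jf}{z^\alpha}=0\qquad\text{for }1\leqslant j\leqslant m\text{ and }|\alpha|<(n+1)N.
\]
These are at most $m(n+1)^nN^n$ linear conditions. Lemma \ref{lem:test} provides $f_N\in M_N$ such that $(f_N)$ is concentrated at $\zeta$ and $\|f_N\|_2$ is not negligible.

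\textbf{Step 2. Propagating concentration.}

Apply Lemma \ref{lem:local} with $u=u_j$ and $g_N=A_{j+1}f_N$, successively for $j=m,m-1,\dots,1$. Its orthogonality hypothesis holds because $f_N\in M_N$. Hence each of the sequences $(A_jf_N)$, $1\leqslant j\leqslant m+1$, is concentrated at $\zeta$.

\textbf{Step 3. Cancelling the factors.}

By Step 2 and Lemma \ref{lem:cancel}, if $\|A_jf_N\|_2$ is negligible for some $j\leqslant m$, then so is $\|A_{j+1}f_N\|_2$. Starting from $A_1f_N=0$, we find after $m$ steps that $\|f_N\|_2$ is negligible. This contradicts Step 1 and proves the theorem.
\end{proof}

\begin{remark}
The same argument gives more.

(a) If $u_1,\dots,u_m\in L^\infty(\B)$ are admissible at a common point, then $T_{u_1}\cdots T_{u_m}$ has infinite rank. Indeed, if $A_1$ had finite rank $R$, replacing $M_N$ by $M_N\cap\ker A_1$ would raise its codimension by at most $R$, and Steps 2 and 3 would be unchanged.

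(b) The conclusion of (a) holds for nonzero bounded harmonic symbols that extend continuously to a common nonempty open set $W_0\subset\Sn$. Each such symbol $u$ is the Poisson integral of a weak-star limit in $L^\infty(\Sn)$ of its dilates $u(r\,\cdot)$, $r\to1$, and this limit agrees with the continuous extension almost everywhere on $W_0$. So the proof of Lemma \ref{lem:harmonic} applies to every nonempty open $W\subset W_0$, and the symbols are admissible at a common point of $W_0$. This extends the two-factor theorem of Choe and Koo \cite{CK} to any number of factors.
\end{remark}

\end{document}
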